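\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\pagestyle{plain}

\title{Hyperbolic polynomials and Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(x,z)$ be a monic polynomial of degree $d$ in $z$, with only real roots,
whose coefficients are real analytic functions of $x\in\R^n$. Kurdyka and
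Paunescu proved that the ordered roots are locally Lipschitz. We deduce this
from Rolle's theorem. If a root had a steep chord, then $P$ would have $d+1$
zeros on the line through that chord, although its $d$-th derivative along the
line does not vanish. The argument needs only $C^d$ coefficients, so it also
proves Bronshtein's theorem, with an explicit constant. We add short proofs of
the two companion results: after blowing up the parameters, the roots become
locally analytic, and analytic families of symmetric or antisymmetric matrices
can be brought analytically to their canonical form.
\end{abstract}

\maketitle

\section{Introduction}

A monic polynomial is called \emph{hyperbolic} if all its roots are real.
Consider a family
\begin{equation}\label{main}
P(x,z)=z^d+\sum_{i=1}^d a_i(x)z^{d-i}
\end{equation}
of such polynomials, where $x$ ranges over an open set $\Omega\subset\R^n$ and
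the $a_i$ are real analytic. For $n=1$, Rellich \cite{Re} showed in 1937 that
the roots can be labelled so as to be analytic. The cone $z^2=x_1^2+x_2^2$ shows
that this fails for $n\ge2$. Answering a question of {\L}ojasiewicz, Kurdyka and
Paunescu \cite[Theorem 4.1]{KP} proved that the roots, arranged in increasing
order, are nevertheless locally Lipschitz. The statement also follows from a
theorem of Bronshtein \cite{Br} on coefficients of finite smoothness, of which
several proofs are known \cite{Wa,Ta,PR,Me}.

Our main purpose is to prove this result (Theorem \ref{lip}) by counting the
zeros of $P$ on a line. Suppose that the roots are simple. A steep line crosses
the graphs of all $d$ roots. The $d$-th derivative of $P$ along a line of large
slope $L$ is $d!L^d+O(|L|^{d-1})$, so by Rolle's theorem there is no room for a
further crossing. Hence no graph has a steep chord. The bound on the slope does
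not involve the distances between the roots, and multiple roots are handled by
Nuij's approximation \cite{Nu}, itself a consequence of Rolle's theorem. The
complete proof consists of Lemma \ref{nuij} and Section \ref{sproof}. The only
other facts it uses are the continuity of the roots and the intermediate value
theorem.

Kurdyka and Paunescu also proved that, after suitable blowing-ups of $\Omega$,
the roots are locally analytic, and analytic families of symmetric or
antisymmetric matrices have analytic canonical bases
\cite[Theorems 6.11, 7.2, 8.2]{KP}. We reprove these theorems in Sections
\ref{sroots}--\ref{santi}, which are independent of the Lipschitz estimate. Like
the original proofs, ours rely on Hironaka's theorem, which we apply once, to a
single function. The theorems of Puiseux, Rellich and Abhyankar--Jung are then
replaced by the Schwarz reflection principle. The construction of eigenvectors
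is replaced by the remark that orthogonal projections are bounded. No result of
\cite{KP} is used in this paper.

\section{Hyperbolic polynomials}

The roots of a monic polynomial depend continuously on its coefficients. In
particular, so does the $i$-th smallest root of a hyperbolic polynomial. The
following lemma is due to Nuij \cite{Nu}; we include the proof.

\begin{lemma}\label{nuij}
If $p(z)$ is hyperbolic of degree $d$ and $\e>0$, then the monic polynomial
$(1+\e\p_z)^{d-1}p$ has $d$ distinct real roots.
\end{lemma}

\begin{proof}
Let $r_1<\dots<r_s$ be the roots of $p$, with multiplicities $m_1,\dots,m_s$,
and put
\[
q=p+\e p'=\e e^{-z/\e}\,(e^{z/\e}p)'.
\]
The function $e^{z/\e}p$ vanishes at each $r_k$ and tends to $0$ at $-\infty$.
By Rolle's theorem, $q$ has a root in each of the $s$ intervals
$(-\infty,r_1)$, $(r_1,r_2),\dots,(r_{s-1},r_s)$. It also vanishes to order
$m_k-1$ at $r_k$. As $s+\sum(m_k-1)=d$, these are all the roots of $q$, and the
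$s$ new ones are simple. Thus $1+\e\p_z$ preserves hyperbolicity and lowers the
largest multiplicity by one, unless it is already $1$.
\end{proof}

\section{The ordered roots are Lipschitz}

Let $\lambda_1(x)\le\dots\le\lambda_d(x)$ be the roots of \eqref{main}. We write
$\p_v$ for the derivative with respect to $x$ in the direction $v\in\R^n$.

\begin{theorem}\label{lip}
Assume that $P(x,\cdot)$ is hyperbolic for every $x\in\Omega$, and that the
$a_i$ are real analytic, or merely of class $C^d$. Then
$\Lambda=(\lambda_1,\dots,\lambda_d):\Omega\to\R^d$ is locally Lipschitz.

More precisely, let $B\subset\Omega$ be a closed ball with centre $x_0$ and
radius $2r$. Choose $R,K>0$ such that
\begin{align}
|\lambda_i(x)|&<R &&(1\le i\le d),\label{R}\\
|\p_v^k\p_z^{d-k}P(x,z)|&<k!\,(d-k)!\,K^k &&(1\le k\le d)\label{K}
\end{align}
for all $x\in B$, $z\in[-R,R]$ and $|v|=1$. Put $C=2\max(K,R/r)$. Then, for
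every $j$,
\begin{equation}\label{est}
|\lambda_j(y)-\lambda_j(x)|\le C|y-x|
\quad\text{if } |x-x_0|\le r,\ |y-x_0|\le r.
\end{equation}
\end{theorem}

The constants $R$ and $K$ exist by compactness, so only \eqref{est} has to be
proved. We do this in the next section, after comparing the argument with its
predecessors.

\subsection{Earlier proofs}
The proof in \cite{KP} reduces to two parameters by the curve selection lemma.
It then follows the roots through a sequence of blowing-ups, using Rellich's
theorem and an induction on the multiplicity. Bronshtein's proof \cite{Br},
refined by Tarama \cite{Ta}, rests on delicate inequalities for the coefficients
and their derivatives. Wakabayashi \cite{Wa} uses complex analysis and a
quantitative form of Lemma \ref{nuij}; the use of Nuij's operator in this
problem is thus not new.

The proof of Parusi\'nski and Rainer \cite{PR}, which is the one presented in
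the survey \cite{PRs}, is elementary and gives explicit bounds. It rescales and
splits the polynomial, and carries a system of differential inequalities through
an induction on the degree by means of Glaeser's inequality and interpolation.
M\'etivier \cite{Me} gives another proof by induction on the degree.

The proof below does not split $P$, has no induction apart from the iteration in
Lemma \ref{nuij}, and uses no inequality between the coefficients. Its picture
is familiar from G{\aa}rding's theory \cite{Ga}, where a homogeneous polynomial
that is hyperbolic in one direction is hyperbolic in all nearby directions. We
have not found the count by Rolle's theorem in the literature on this problem.

\section{Proof of Theorem \ref{lip}}\label{sproof}

\emph{Step 1. We may assume that all the roots are simple.}
By Lemma \ref{nuij}, the family $P_\e=(1+\e\p_z)^{d-1}P$ is hyperbolic with
simple roots. As $\e\to0^+$, its coefficients tend to those of $P$ in $C^d(B)$,
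so its ordered roots tend to the $\lambda_i$ uniformly on $B$. The inequalities
\eqref{R} and \eqref{K} are strict and concern compact sets. Hence they hold for
$P_\e$, with the same $R$ and $K$, when $\e$ is small. The estimate \eqref{est}
for $P_\e$ then gives \eqref{est} for $P$ in the limit.

\medskip
\emph{Step 2. A steep chord produces $d+1$ zeros.}
Suppose that \eqref{est} fails for some $j,x,y$. Write $y=x+t_0v$, with $t_0>0$
and $|v|=1$. Let $\ell(t)=\lambda_j(x)+Lt$ be the affine function with
$\ell(t_0)=\lambda_j(y)$, so that $|L|>C$. The compact interval
\[
J=\{t\in\R:\ |\ell(t)|\le R\}
\]
contains $0$ and $t_0$ by \eqref{R}. For $t\in J$ we have $|t|\le 2R/|L|<r$, and
therefore $x+tv\in B$. Consider on $J$ the function
\[
Q(t)=P(x+tv,\ell(t))=\prod_{i=1}^d\bigl(\ell(t)-\lambda_i(x+tv)\bigr).
\]
At the two ends of $J$, the function $\ell$ takes the values $R$ and $-R$. By
\eqref{R}, each of the $d$ factors changes sign, so it has a zero in $J$. The
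$j$-th factor has at least two zeros, $0$ and $t_0$. Different factors have no
common zero, because the roots are simple. Thus $Q$ has at least $d+1$ distinct
zeros in $J$. By Rolle's theorem, $Q^{(d)}$ vanishes somewhere in $J$.

\medskip
\emph{Step 3. The derivative $Q^{(d)}$ does not vanish.}
We have $Q^{(d)}(t)=\bigl((\p_v+L\p_z)^dP\bigr)(x+tv,\ell(t))$ and
$\p_z^dP=d!$. Hence
\begin{equation}\label{der}
\frac{Q^{(d)}(t)}{d!\,L^d}
=1+\sum_{k=1}^d\frac{(\p_v^k\p_z^{d-k}P)(x+tv,\ell(t))}{k!\,(d-k)!\,L^k}.
\end{equation}
Since $|L|>2K$, it follows from \eqref{K} that the $k$-th term of the sum has
modulus less than $2^{-k}$ for $t\in J$. So the right-hand side is positive on
$J$. This contradicts Step 2 and proves the theorem. \qed

\medskip
The constant can be read off from the coefficients.

\begin{corollary}
In Theorem \ref{lip}, suppose that $|\p_v^ka_i|\le M^ir^{-k}$ on $B$ for some
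$M>0$ and all $|v|=1$, $1\le i\le d$, $0\le k\le d$. Then \eqref{est} holds with
$C=4dM/r$.
\end{corollary}

\begin{proof}
If $|z|\ge2M$, then $|P-z^d|<|z|^d$, so we may take $R=2M$. For $|z|\le 2M$ and
$1\le k\le d$,
\[
\frac{|\p_v^k\p_z^{d-k}P|}{(d-k)!}
=\Bigl|\sum_{i=1}^k\binom{d-i}{k-i}z^{k-i}\,\p_v^ka_i\Bigr|
\le k(2d)^{k-1}\Bigl(\frac Mr\Bigr)^k .
\]
Hence we may take $K=2dM/r$.
\end{proof}

\begin{rema}
The same proof gives Bronshtein's theorem for coefficients of class
$C^{d-1,1}$. Replace the case $k=d$ of \eqref{K} by the condition
$\sum_iR^{d-i}\operatorname{Lip}_B(\p_v^{d-1}a_i)<d!K^d$, which also persists in
Step 1. Then $Q^{(d-1)}$ is Lipschitz, and Step 3 is valid for almost every
$t\in J$ by Leibniz's rule. So $Q^{(d-1)}$ is strictly monotone, whereas Step 2
gives it two zeros.
\end{rema}

\section{The roots are analytic after blowing-up}\label{sroots}

From now on the coefficients are real analytic. We assume, without loss of
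generality, that $\Omega$ is connected.

\subsection{A discriminant}
Let $z_1,\dots,z_d$ be the roots of $P(x,\cdot)$. Let $e_k(x)$ be the $k$-th
elementary symmetric function of the $d(d-1)$ differences $z_i-z_j$, $i\ne j$,
with $e_0=1$. It is a polynomial in $a_1(x),\dots,a_d(x)$. Let $N$ be the
largest index with $e_N\not\equiv0$, and put $\Delta=e_N$.

If exactly $m$ differences are nonzero at $x$, then $e_m(x)$ is their product
and $e_k(x)=0$ for $k>m$. Consequently:
\begin{itemize}
\item[$(*)$] at every point at most $N$ differences are nonzero, and exactly $N$
are nonzero if and only if $\Delta\neq0$ at that point.
\end{itemize}
By the identity theorem, $N$ does not change when we restrict $P$ to a nonempty
open set, or extend it holomorphically to a polydisc centred at a point of
$\Omega$. So $(*)$ holds at complex points as well.

\subsection{Splitting by reflection}
The next statement is \cite[Proposition 6.6]{KP}, in local form. It is deduced
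there from the theorems of Abhyankar--Jung and Rellich. Our proof begins with
Jung's classical covering argument \cite{Ju} and ends with two reflections.

\begin{proposition}\label{split}
Let $P$ be a hyperbolic family with analytic coefficients near $0\in\R^n$.
Suppose that $\Delta=u(x)x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, with $u$ analytic
and $u(0)\ne0$. Then $P(x,z)=\prod_{i=1}^d(z-F_i(x))$ near $0$, with real
analytic functions $F_i$.
\end{proposition}

\begin{proof}
After rescaling $x$, the $a_i$ are bounded and holomorphic in the unit polydisc
$D\subset\C^n$, and $\Delta\ne0$ on $D^*=\{x\in D:x_1\cdots x_n\ne0\}$. A
multiple root at a point of $D^*$ cannot separate into distinct roots at nearby
points, since this would give more than $N$ nonzero differences, contrary to
$(*)$. So a root of multiplicity $m$ persists as a simple root of $\p_z^{m-1}P$,
and is holomorphic by the implicit function theorem. The distinct roots
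therefore form an unramified covering of $D^*$.

The map $\zeta\mapsto e^\zeta=(e^{\zeta_1},\dots,e^{\zeta_n})$ sends the convex
set $H=\{\re\zeta_1<0,\dots,\re\zeta_n<0\}$ onto $D^*$. As $H$ is simply
connected,
\[
P(e^\zeta,z)=\prod_{i=1}^d(z-g_i(\zeta))
\]
with $g_i$ holomorphic in $H$. Let $\nu\in\Z^n$. On
$H\cap(\R^n+\pi\sqrt{-1}\,\nu)$ the point $e^\zeta$ is real, so $g_i$ is real by
hyperbolicity. The two holomorphic functions in the identity
\[
g_i(\zeta)=\overline{g_i\bigl(\bar\zeta+2\pi\sqrt{-1}\,\nu\bigr)}
\]
thus agree on this set, and hence on $H$. Comparing an arbitrary $\nu$ with
$\nu=0$, we see that $g_i$ is periodic under $2\pi\sqrt{-1}\,\Z^n$. So
$g_i(\zeta)=F_i(e^\zeta)$, with $F_i$ holomorphic in $D^*$. Being a root of $P$,
the function $F_i$ is bounded, and it extends to $D$ by Riemann's extension
theorem. The factorization extends by continuity, and the $F_i$ are real at real
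points by hyperbolicity.
\end{proof}

For $n=1$ the hypothesis on $\Delta$ always holds, and we recover the local form
of Rellich's theorem.

\subsection{Blowing up}
By a \emph{modification} $\sigma:W\to\Omega$ we mean a locally finite
composition of blowing-ups with smooth, nowhere dense, global centres. The
manifold $W$ is then connected. We use Hironaka's theorem \cite{Hi} (see also
\cite{BM}) in the same form as \cite{KP}: \emph{for every analytic function
$f\not\equiv0$ on $\Omega$ there is a modification $\sigma:W\to\Omega$ such
that, near each point of $W$, the function $f\circ\sigma$ is a monomial times a
unit in suitable analytic coordinates.}

\begin{theorem}\label{roots}
Let $P$ be a hyperbolic family with analytic coefficients on $\Omega$. There is
a modification $\sigma:W\to\Omega$ such that, near each point of $W$,
\[
P(\sigma(w),z)=\prod_{i=1}^d(z-F_i(w))
\]
with real analytic functions $F_i$.
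\end{theorem}

\begin{proof}
Apply Hironaka's theorem to $\Delta$. The functions $e_k$ of the family
$P(\sigma(w),z)$ are the $e_k\circ\sigma$, so its discriminant is
$\Delta\circ\sigma$. Now apply Proposition \ref{split}.
\end{proof}

\section{Diagonalizing families of symmetric matrices}\label{ssym}

In \cite{KP} the eigenvectors are obtained by a second resolution, applied to
minors; see \cite{Ra,Gr} for other approaches and for normal matrices.
Parusi\'nski and Rond \cite{PRo} showed that resolving the discriminant is
enough, by an induction based on a matrix version of Hensel's lemma and on the
Abhyankar--Jung theorem. For analytic self-adjoint families we obtain this
directly. The idea, that a bounded projection cannot have a pole, comes from the
one-parameter theory \cite[Chapter II, \S6.1]{Ka}.

\begin{theorem}\label{diag}
Let $A(x)$, $x\in\Omega$, be an analytic family of real symmetric $(\K=\R)$ or
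Hermitian $(\K=\C)$ matrices of size $d$. There is a modification
$\sigma:W\to\Omega$ with the following property. On a neighbourhood $U$ of each
point of $W$ there are distinct real analytic functions $F_1,\dots,F_s$ and an
orthogonal decomposition
\[
\K^d=V_1(w)\oplus\dots\oplus V_s(w),\qquad w\in U,
\]
such that:
\begin{enumerate}
\item each $V_i(w)$ has constant dimension $m_i\ge1$ and an orthonormal basis
depending analytically on $w$;
\item for all $w\in U$ and $\mu\in\R$, the kernel of $A(\sigma(w))-\mu\I$ is the
sum of those $V_i(w)$ for which $F_i(w)=\mu$.
\end{enumerate}
Up to order, the decomposition at $w$ does not depend on $U$, and the numbers
$m_1,\dots,m_s$ are the same throughout $W$.
\end{theorem}

\begin{proof}
Take the modification constructed in Theorem \ref{roots} for the characteristic
polynomial of $A$. Write $A$ and $\Delta$ for $A\circ\sigma$ and
$\Delta\circ\sigma$. Work in a small connected chart $U$ centred at the given
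point, in which $\Delta=u(w)w^\alpha$ with $u$ a bounded unit. Let
$F_1,\dots,F_s$ be the distinct functions among the analytic roots, and
$m_1,\dots,m_s$ their multiplicities. By the definition of $\Delta$,
\[
\Delta=\prod_{i\ne j}(F_i-F_j)^{m_im_j}.
\]
On the dense set $U^*=\{\Delta\ne0\}$, the orthogonal projection onto the kernel
of $A-F_i\I$ is
\[
\Pi_i=\prod_{j\ne i}\frac{A-F_j\I}{F_i-F_j}.
\]
Thus each entry $h$ of $\Delta\Pi_i$ extends analytically to $U$. The entries of
an orthogonal projection have modulus at most $1$, so
$|h|\le|\Delta|\le c|w^\alpha|$ on $U$ for a constant $c$. It follows that
$\p_{w_k}^{\,l}h$ vanishes on $\{w_k=0\}$ for $l<\alpha_k$. Hence every monomial
in the Taylor series of $h$ is divisible by $w^\alpha$. After shrinking $U$,
each $\Pi_i$ therefore extends analytically to $U$.

By continuity, the identities
\[
\Pi_i^*=\Pi_i,\quad \Pi_i\Pi_j=\delta_{ij}\Pi_i,\quad \sum_i\Pi_i=\I,\quad
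A\Pi_i=F_i\Pi_i,\quad \operatorname{tr}\Pi_i=m_i
\]
hold on all of $U$. The images $V_i(w)$ of the $\Pi_i(w)$ thus form an
orthogonal decomposition satisfying (ii), with $\dim V_i(w)=m_i$. For (i), apply
$\Pi_i(w)$ to a basis of $V_i(0)$, shrink $U$, and use the Gram--Schmidt
process.

Finally, on $U^*$ the $V_i(w)$ are the eigenspaces of $A(w)$, and this
determines them on $U$ by continuity. The last assertion follows, since $W$ is
connected.
\end{proof}

\begin{rema}
Some form of desingularization is inherent in Theorem \ref{diag}. Take
$A=ff^{T}$, where $f\not\equiv0$ is a column of analytic functions
$f_1,\dots,f_d$. An analytic unit eigenvector $e$ for the eigenvalue
$|f\circ\sigma|^2$ satisfies $f\circ\sigma=\langle f\circ\sigma,e\rangle e$. So
$\sigma$ makes the arbitrary ideal $(f_1,\dots,f_d)$ locally principal.
\end{rema}

\section{Reducing families of antisymmetric matrices}\label{santi}

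\begin{theorem}
Let $A(x)$, $x\in\Omega$, be an analytic family of real antisymmetric matrices
of size $d$. There is a modification $\sigma:W\to\Omega$ such that, near each
point of $W$, there is an analytic orthonormal basis of $\R^d$ in which
$A\circ\sigma$ is block diagonal, with blocks $(0)$ and
$\left(\begin{smallmatrix}0&F\\-F&0\end{smallmatrix}\right)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{diag} to the Hermitian family $\sqrt{-1}\,A$, and again write
$A$ for $A\circ\sigma$. Complex conjugation changes the sign of this family. So
for each $j$ there is a $k$ with $F_k=-F_j$ and $\Pi_k=\overline{\Pi_j}$, first
on $U^*$ and then on $U$ by continuity.

If $k=j$, then $F_j\equiv0$ and $\Pi_j$ is real. The basis of $V_j$ can then be
taken real, and it gives zero blocks. For each pair $\{j,k\}$ with $k\ne j$, let
$v_1,\dots,v_m$ be an analytic orthonormal basis of $V_j$. The conjugate vectors
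form an orthonormal basis of $V_k$, which is orthogonal to $V_j$. Hence the real
vectors $\sqrt2\im v_l$, $\sqrt2\re v_l$ form an orthonormal basis of
$V_j\oplus V_k$. From $Av_l=-\sqrt{-1}\,F_jv_l$ we get
\[
A\im v_l=-F_j\re v_l,\qquad A\re v_l=F_j\im v_l,
\]
which are the required blocks.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. 128 (1997), 207--302.

\bibitem{Br} M. D. Bronshtein, \emph{Smoothness of roots of polynomials
depending on parameters}, Sibirsk. Mat. Zh. 20 (1979), 493--501.

\bibitem{Ga} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials},
J. Math. Mech. 8 (1959), 957--965.

\bibitem{Gr} V. Grandjean, \emph{Re-parameterizing and reducing families of
normal operators}, arXiv:1710.02884.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic
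variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964),
109--326.

\bibitem{Ju} H. W. E. Jung, \emph{Darstellung der Funktionen eines algebraischen
K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer
Stelle $x=a$, $y=b$}, J. Reine Angew. Math. 133 (1908), 289--314.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{KP} K. Kurdyka and L. Paunescu, \emph{Hyperbolic polynomials and
multiparameter real analytic perturbation theory}, Duke Math. J. 141 (2008),
123--149; arXiv:math/0602538. Statement numbers refer to the preprint dated
21 January 2006.

\bibitem{Me} G. M\'etivier, \emph{Remarks on Bron\v{s}tein's root theorem},
note, Universit\'e de Bordeaux, 2017.

\bibitem{Nu} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23
(1968), 69--72.

\bibitem{PR} A. Parusi\'nski and A. Rainer, \emph{A new proof of Bronshtein's
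theorem}, J. Hyperbolic Differ. Equ. 12 (2015), 671--688; arXiv:1309.2150.

\bibitem{PRs} A. Parusi\'nski and A. Rainer, \emph{Perturbation theory of
polynomials and linear operators}, arXiv:2308.01299.

\bibitem{PRo} A. Parusi\'nski and G. Rond, \emph{Multiparameter perturbation
theory of matrices and linear operators}, arXiv:1807.04242.

\bibitem{Ra} A. Rainer, \emph{Quasianalytic multiparameter perturbation of
polynomials and normal matrices}, arXiv:0905.0837.

\bibitem{Re} F. Rellich, \emph{St\"orungstheorie der Spektralzerlegung I},
Math. Ann. 113 (1937), 600--619.

\bibitem{Ta} S. Tarama, \emph{Note on the Bronshtein theorem concerning
hyperbolic polynomials}, Sci. Math. Jpn. 63 (2006), 247--285.

\bibitem{Wa} S. Wakabayashi, \emph{Remarks on hyperbolic polynomials},
Tsukuba J. Math. 10 (1986), 17--28.

\end{thebibliography}

\end{document}
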